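\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\mathrm{co}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Dormancy and transfer: a short proof]{Dormancy against horizontal transfer:
A short proof of the invasion, fixation and coexistence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\medskip

\begin{quote}
{\small {\bf Abstract:}
Blath and T\'obi\'as (2021) determined the fate of a single mutant in a stochastic
population where one trait can escape competition by dormancy and the other spreads by
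horizontal gene transfer. We give a short, self-contained proof of their four main
theorems that treats both directions of invasion together. After a linear change of
variables, the limiting three-dimensional system has an explicit Lyapunov function in
every regime in which an invasion can succeed. Two supermartingales then control a rare
trait, both while it grows and while it dies out. Large deviations, monotone couplings
and the Kesten--Stigum theorem are not needed. The argument also shows that, when each
trait can invade the other, the coexistence equilibrium is globally asymptotically
stable. Its local stability was left open in the original paper.}
\end{quote}

\bigskip\noindent{\it MSC 2020.} 60J85, 92D25, 34D23.

\medskip\noindent{\it Keywords and phrases.} Dormancy, horizontal gene transfer,
invasion, coexistence, Lyapunov function, supermartingale.

\section{Introduction}

{\bf Motivation.} A bacterium may survive crowding by becoming dormant, and it may spread
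a trait by passing genetic material to a neighbour. Individual-based models for transfer
were studied by Billiard et al.\ \cite{BCFMT16}, and for competition-induced dormancy by
Blath and T\'obi\'as \cite{BT20}. In \cite{BT21} the latter authors let the two mechanisms
compete. For a single mutant of either trait in a resident population of size of order
$K$, they found the limiting probability of invasion, decided between fixation and
coexistence, and computed the duration of the invasion on the scale $\log K$.

Their proof follows the three phases of Champagnat \cite{C06}, with techniques from Coron
et al.\ \cite{CCLLS21}, and is carried out separately for each direction of invasion. The
main obstacle is the middle phase. It is governed by a three-dimensional system that is
not of Lotka--Volterra type and whose trajectories have to be followed globally.

\medskip
The {\bf main questions} of this paper are a) whether that system has a structure that
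makes its global behaviour evident, and b) how much probability theory is needed once this
behaviour is known. For a), we find a weighted size of the dormancy trait whose equation
does not involve the other trait. This reduces global convergence to an elementary
inequality for a \emph{planar} Lotka--Volterra system. For b), one estimate for a rare trait
suffices, together with the law of large numbers on bounded time intervals. No result of
\cite{BT20,BT21,CCLLS21} is used.

\medskip
{\bf Outline of the paper.} Section~\ref{sec-main} recalls the model and states the
results. Section~\ref{sec-discussion} discusses the method and its sources. The proofs are
in the Appendix: Section~\ref{sec-ode} treats the dynamical system and
Section~\ref{sec-invasion} the stochastic process.

\section{The model, its approximations, and main results}\label{sec-main}

\subsection{The Markov chain and its large-population limit}

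Fix $\lambda_1,\lambda_2,\mu,C,\sigma,\tau>0$, $\kappa\ge0$ and $p\in(0,1)$. The chain
$\mathbf N_t\in\N_0^3$ counts active trait 1, dormant trait 1, and trait 2 individuals. We
put $X_t=\mathbf N_t/K$, where $K$ is the carrying capacity. When $X_t=(x,y,z)$, the chain
$\mathbf N$ makes the following jumps (cf.\ \cite[Appendix B]{BT21}).
\[
\begin{array}{lll}
\text{event}&\text{jump}&\text{rate divided by }K\\ \hline
\text{birth, trait 1}&(1,0,0)&\lambda_1x\\
\text{death, active trait 1}&(-1,0,0)&x(\mu+(1-p)C(x+z))\\
\text{switch to dormancy}&(-1,1,0)&pCx(x+z)\\
\text{resuscitation}&(1,-1,0)&\sigma y\\
\text{death, dormant trait 1}&(0,-1,0)&\kappa\mu y\\
\text{birth, trait 2}&(0,0,1)&\lambda_2z\\
\text{death, trait 2}&(0,0,-1)&z(\mu+C(x+z))\\
\text{transfer}&(-1,0,1)&\tau xz
\end{array}
\]
An extinct trait never reappears. With $a=\lambda_1-\mu$, $b=\lambda_2-\mu$ and
$\rho=\kappa\mu+\sigma$, the drift of $X$ is the vector field of
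\begin{equation}\label{ode}
\begin{aligned}
\dot x&=x\big(a-C(x+z)-\tau z\big)+\sigma y,\\
\dot y&=pCx(x+z)-\rho y,\\
\dot z&=z\big(b-C(x+z)+\tau x\big).
\end{aligned}
\end{equation}
The orthant $[0,\infty)^3$ is positively invariant. Solutions in it exist for all times,
since $\dot x+\dot y+\dot z\le ax+bz$. Throughout, $|\cdot|$ is the maximum norm. We use
Kurtz's law of large numbers \cite[Theorem 11.2.1]{EK86} in the following form: if
$X_0\to\mathbf n(0)$ as $K\to\infty$ and $\mathbf n(\cdot)$ solves \eqref{ode}, then for each
fixed $t$,
\begin{equation}\label{lln}
\sup_{s\le t}|X_s-\mathbf n(s)|\longrightarrow0\quad\text{in probability.}
\end{equation}

\subsection{Equilibria and global stability}

Put
\[
c=\frac{pC\sigma}{\rho}\in(0,C),\qquad A=C-c,\qquad B=C-c+\tau,\qquad D=C-\tau .
\]
Thus $A,B>0$, while $D$ can have either sign. Define
\begin{gather*}
f_1=a-Ax-Bz,\qquad f_2=b-Dx-Cz,\\
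\varphi_1=Ca-Bb,\qquad\varphi_2=Ab-Da,\qquad\Delta=AC-BD=\tau(\tau-c).
\end{gather*}
Expanding gives
\begin{equation}\label{identities}
Cf_1-Bf_2=\varphi_1-x\Delta,\qquad Af_2-Df_1=\varphi_2-z\Delta,\qquad
A\varphi_1+B\varphi_2=a\Delta .
\end{equation}
The equilibria of \eqref{ode} are the points with $y=pCx(x+z)/\rho$ and $xf_1=zf_2=0$. The
one-trait equilibria are
\[
e_1=(\bar x,pC\bar x^2/\rho,0),\quad\bar x=\frac{a\vee0}{A},\qquad\text{and}\qquad
e_2=(0,0,\bar z),\quad\bar z=\frac{b\vee0}{C}.
\]
Suppose that $(\varphi_1,\varphi_2)\ne(0,0)$. By \eqref{identities}, there is at most one
equilibrium $e_\co$ with three positive coordinates, and it has $x=\varphi_1/\Delta$ and
$z=\varphi_2/\Delta$. It exists if $a,\varphi_1,\varphi_2>0$, and it does not exist if
$\varphi_1\varphi_2<0$.

\begin{prop}\label{prop-ode}
Let $a>0$, and suppose that one of the following three cases holds. Put
\[
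e^*=\begin{cases}
e_\co&\text{if }\varphi_1>0\text{ and }\varphi_2>0,\\
e_1&\text{if }\varphi_1>0>\varphi_2,\\
e_2&\text{if }\varphi_2>0>\varphi_1.
\end{cases}
\]
Every nonnegative solution of \eqref{ode} with $x(0)+y(0)>0$ and $z(0)>0$ has three
positive coordinates for $t>0$ and converges to $e^*$. In the first case $e_\co$ is also
Lyapunov stable.
\end{prop}

In the third case $Bb>Ca>0$, so $e_2\neq0$.

\subsection{The branching processes of a rare trait}\label{sec-branching}

Let $\{i,j\}=\{1,2\}$ and $\lambda_i>\mu$. Write $Z_t$ for the trait $j$ coordinates of
$\mathbf N_t$. The table of rates shows that
\begin{equation}\label{structure}
\begin{gathered}
\text{each transition that changes $Z$ has a rate of the form}\\
(\text{a coordinate of }Z)\times(\text{an affine function of }X).
\end{gathered}
\end{equation}
Replacing $X$ by $e_i$ in the second factor defines a branching process $\widehat Z$. Let
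$q_j$ be its extinction probability when started from one active individual, and let $r_j$
be the largest eigenvalue of its mean matrix.

For $j=2$, the individual birth and death rates are $\lambda_2+\tau\bar x$ and
$\mu+C\bar x$. Hence
\[
r_2=\frac{\varphi_2}{A},\qquad q_2=1\wedge\frac{\mu+C\bar x}{\lambda_2+\tau\bar x}.
\]
For $j=1$, the mean matrix is
\[
J=\begin{pmatrix}a-(C+\tau)\bar z&pC\bar z\\ \sigma&-\rho\end{pmatrix},
\qquad\det J=-\frac{\rho\varphi_1}{C}.
\]
Its off-diagonal entries are positive, so its eigenvalues are real and $r_1$ has a positive
right eigenvector. If $\varphi_1>0$, then $\det J<0$ and $r_1>0$. If $\varphi_1<0$, then
$\det J>0$ and both diagonal entries are negative, so $r_1<0$. A dormant individual wakes up
with probability $\sigma/\rho$. Deleting the dormant periods from the family tree therefore
leaves a birth-and-death process with rates $\lambda_1$ and $\mu+B\bar z$, and
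\[
q_1=1\wedge\frac{\mu+B\bar z}{\lambda_1}.
\]
In both cases, $\varphi_j>0$ gives $r_j>0$ and $q_j<1$, while $\varphi_j<0$ gives $r_j<0$
and $q_j=1$.

The expected picture is the following. A successful mutant needs time about $r_j^{-1}\log K$
to reach a size of order $K$. The system \eqref{ode} then carries the population close to
$e^*$ in bounded time. If $e^*=e_j$, the former resident needs a further time of about
$|r_i|^{-1}\log K$ to disappear.

\subsection{Main results}

Trait $i$ is the resident and trait $j$ the mutant. We assume that
\begin{equation}\label{start}
\lambda_i>\mu,\qquad X_0\to e_i\text{ as }K\to\infty,\qquad
\text{trait $j$ starts with one active individual.}
\end{equation}
Fix $\beta>0$ smaller than every nonzero coordinate of $e_1$, $e_2$ and, if it exists,
$e_\co$. Let $S^j$ be the set of points within distance $\beta$ of $e_j$ at which trait $i$ is
absent. Let $S^\co$ be the set of points within distance $\beta$ of $e_\co$, with
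$S^\co=\emptyset$ if $e_\co$ does not exist. We write $T_S$ for the first time that $X$ is in
$S$. For $w\ge0$, let $T^j_w$ be the first time that trait $j$ has $\lfloor wK\rfloor$
individuals, so that $T_0^j$ is its extinction time. Convergence in probability of $\xi_K$ to
$\xi$ \emph{on an event} $E_K$ means that $\P(E_K,\,|\xi_K-\xi|>\eps)\to0$ for all $\eps>0$.

\begin{theorem}\label{thm-invasion}
Assume \eqref{start}. The following hold as $K\to\infty$.
\begin{enumerate}
\item If $\varphi_j<0$, then $\P(T^j_w<T^j_0)\to0$ for every $w>0$.
\item If $\varphi_j>0$ and $\varphi_i>0$, then
$\P(T_{S^\co}<T_0^j\wedge T_{S^j})\to1-q_j$, and on this event
\[
\frac{T_{S^\co}}{\log K}\longrightarrow\frac1{r_j}\quad\text{in probability.}
\]
\item If $\varphi_j>0>\varphi_i$, then $T_{S^\co}=\infty$ and
$\P(T_{S^j}<T_0^j)\to1-q_j$, and on this event
\[
\frac{T_{S^j}}{\log K}\longrightarrow\frac1{r_j}-\frac1{r_i}\quad\text{in probability.}
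\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-failure}
In each case of Theorem~\ref{thm-invasion}, the event
$F_K=\{T_0^j<T_{S^\co}\wedge T_{S^j}\}$ satisfies $\P(F_K)\to q_j$. On $F_K$ we have
$T_0^j/\log K\to0$ and $X_{T_0^j}\to e_i$ in probability.
\end{theorem}

If $\varphi_j>0$, then $a>0$: for $i=1$ this is assumed, and for $i=2$ it follows from
$Ca>Bb>0$. So Proposition~\ref{prop-ode} applies in cases (2) and (3). In case (3) we have
$\lambda_j>\mu$, so $r_i$ is defined, and it is negative.

\begin{remark}[Comparison with the original statements]
For $j=2$ these are Theorems 2.9 and 2.10 of \cite{BT21}, including the case
$\lambda_2\le\mu$. For $j=1$ they are Theorems 2.11 and 2.12. The hypotheses there compare
$\lambda_1-\mu$ and $\lambda_2-\mu$ with
\[
\Lambda=\frac{Cp\sigma}{\tau(\kappa\mu+\sigma)}(\lambda_2-\mu)
+\frac C\tau(\lambda_1-\lambda_2).
\]
They agree with ours because $\varphi_1=\tau(\Lambda-b)$ and $\varphi_2=\tau(a-\Lambda)$. The
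rates $r_1$ and $r_2$ are called $\widetilde\lambda$ and $\widehat\lambda$ there. The numbers
$q_j$ are defined there as the same extinction probabilities. (The equations displayed for
them in the arXiv version contain misprints, which is why we recomputed them.)
\end{remark}

\section{Discussion of methods and parameter regimes}\label{sec-discussion}

\subsection{Methods}

The key step is the substitution
\[
u=x+\frac{C+\tau}{pC}\,y .
\]
Trait 2 removes active trait 1 individuals at rate $(C+\tau)xz$ and creates dormant ones at
rate $pCxz$. In $u$ these two effects cancel, so $u$ interacts only with $x$. We have not found
this substitution, or the resulting Lyapunov function, in the literature on the model. The
form of the function is classical. Its logarithmic terms go back to Volterra and were used for
planar Lotka--Volterra systems by Goh \cite{G76}, and Lemma~\ref{lem-planar} belongs to that
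theory. Integral terms adapted to a nonlinearity appear, for example, in Korobeinikov
\cite{K07}. Proposition~\ref{prop-ode} replaces the two separate trajectory analyses in
\cite[Sections C.2 and D.2]{BT21}, and it settles the stability question of
\cite[Remark 2.4]{BT21}.

Global convergence also shortens the probabilistic part. It does not matter how the mutants
are split between the active and the dormant state at the end of the first phase, so the
Kesten--Stigum step disappears. The resident has to be controlled only for a time of order
$\log K$, so a second moment bound can replace the Freidlin--Wentzell estimates. Finally, we
weight the rare trait by a Perron eigenvector and apply the maximal inequality to the weighted
size and to its reciprocal. This replaces the upper and lower comparison processes in both
the first and the third phase.

These probabilistic tools are standard. The three phases are those of \cite{C06}, and Perron
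weights occur in \cite{CCLLS21,BT21}. Variation of constants around the resident equilibrium
is used by Barbour, Hamza, Kaspi and Klebaner \cite{BHKK15}. That paper and Bansaye, Erny and
M\'el\'eard \cite{BEM22} give much finer approximations near the boundary than we need. The
general theorem in \cite{BHKK15} assumes that the resident starts within $K^{-5/12}$ of
equilibrium, which \eqref{start} does not require, and it does not determine where the
deterministic trajectory goes. The three-phase approach has recently been applied to a Moran
model with dormancy \cite{BLT26}, whose limiting system is planar.

\subsection{Parameter regimes}

For $a>0$, the regimes are those of the planar system $\dot x=xf_1$, $\dot z=zf_2$. We have
coexistence if $\varphi_1,\varphi_2>0$, fixation of trait $j$ if $\varphi_j>0>\varphi_i$, and
founder control if $\varphi_1,\varphi_2<0$. By the last identity in \eqref{identities},
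coexistence requires $\tau>c$ and founder control requires $\tau<c$. Founder control falls
under case (1) of Theorem~\ref{thm-invasion}, which needs no global information about
\eqref{ode}. As in \cite{BT21}, the critical cases are not treated.

\appendix

\section{Global stability: proof of Proposition~\ref{prop-ode}}\label{sec-ode}

Write $e^*=(x^*,y^*,z^*)$. We begin with the planar inequality.

\begin{lemma}\label{lem-planar}
Under the assumptions of Proposition~\ref{prop-ode}, there is $\gamma>0$ such that
\[
G(x,z):=-(x-x^*)f_1(x,z)-\gamma(z-z^*)f_2(x,z)
\]
is strictly positive on $[0,\infty)^2\setminus\{(x^*,z^*)\}$.
\end{lemma}

\begin{proof}
Suppose first that $\Delta>0$. At $(x^*,z^*)$, the pair $(f_1,f_2)$ equals $(0,0)$,
$(0,\varphi_2/A)$ or $(\varphi_1/C,0)$ in the three cases. Hence $(x-x^*)f_1(x^*,z^*)\le0$ and
$(z-z^*)f_2(x^*,z^*)\le0$ for $x,z\ge0$, and so
\[
G\ge A(x-x^*)^2+(B+\gamma D)(x-x^*)(z-z^*)+\gamma C(z-z^*)^2 .
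\]
Take $\gamma=B^2/(AC+\Delta)$. Then $B+\gamma D=2ABC/(AC+\Delta)$, which gives
\[
(B+\gamma D)^2=4\gamma AC\cdot\frac{AC}{AC+\Delta}<4\gamma AC .
\]
Thus the quadratic form is positive definite.

Now let $\Delta\le0$. Then $D>0$, and the last identity in \eqref{identities} rules out
$\varphi_1,\varphi_2>0$. In the two remaining cases, the first and the second identity give,
respectively,
\begin{align*}
e^*=e_1,\quad\gamma=\frac{B^2}{AC}:&\qquad
G=\frac{f_1^2}{A}+\frac{\gamma}{B}\,z\,(\varphi_1+|\Delta|x),\\
e^*=e_2,\quad\gamma=\frac{AC}{D^2}:&\qquad
G=\frac{Af_2^2}{D^2}+\frac1D\,x\,(\varphi_2+|\Delta|z).
\end{align*}
In the first line $\varphi_1>0$, so $G>0$ unless $z=f_1=0$. In the second line $\varphi_2>0$,
so $G>0$ unless $x=f_2=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ode}]
Clearly $z$ stays positive. On a bounded time interval we have $\dot x\ge-Lx+\sigma y$ for
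some constant $L$, and $\dot y\ge-\rho y+pCx^2$. Hence $x,y>0$ for $t>0$.

\emph{Step 1: change of variables.} Put
\[
\alpha=\frac{C+\tau}{pC},\qquad\theta=\frac\sigma\alpha=\frac{\rho c}{C+\tau},\qquad
\omega=\rho-\theta=\frac{\rho B}{C+\tau},\qquad m=\frac{C+\tau}{B},
\]
and let $u=x+\alpha y$. From \eqref{ode},
\[
\dot u=x(a+\tau x)-\omega(u-x),\qquad
\dot x=x\big(a-Cx-(C+\tau)z\big)+\theta(u-x).
\]
Let $h(x)=x+x(a+\tau x)/\omega$. Since $a>0$, this is an increasing bijection of
$[0,\infty)$. We have $\theta/\omega=c/B$ and
\[
a-Cx-(C+\tau)z+\frac cB(a+\tau x)=mf_1 ,
\]
because $B+c=C+\tau$ and $BC-c\tau=(C+\tau)A$. So \eqref{ode} becomes
\begin{equation}\label{normalform}
\dot x=mxf_1+\theta\big(u-h(x)\big),\qquad
\dot u=-\omega\big(u-h(x)\big),\qquad
\dot z=zf_2 .
\end{equation}

\emph{Step 2: the Lyapunov function.} With $\gamma$ from Lemma~\ref{lem-planar}, define for
$x,u,z>0$
\[
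V=\int_1^x\Big(1-\frac{x^*}{s}\Big)\dd s
+\frac\theta\omega\int_1^u\Big(1-\frac{x^*}{h^{-1}(s)}\Big)\dd s
+m\gamma\int_1^z\Big(1-\frac{z^*}{s}\Big)\dd s .
\]
By \eqref{normalform},
\begin{equation}\label{Vdot}
\dot V=-mG(x,z)-\theta x^*\big(u-h(x)\big)\Big(\frac1x-\frac1{h^{-1}(u)}\Big)\le-mG(x,z),
\end{equation}
since the two brackets have the same sign.

\emph{Step 3: convergence.} Each integrand in $V$ is either identically $1$, or increases from
negative values to the limit $1$. So each integral is bounded below and tends to infinity with
its upper limit. By \eqref{Vdot}, the solution is therefore bounded and
$\int_1^\infty G(x(t),z(t))\,\dd t<\infty$. The last integrand is nonnegative and has a
bounded derivative, so it tends to $0$. Lemma~\ref{lem-planar} now gives
$(x,z)\to(x^*,z^*)$. The equation for $y$, which is linear in $y$, gives
$y\to pCx^*(x^*+z^*)/\rho=y^*$.

If $e^*=e_\co$, then $V$ has a strict minimum at $(x^*,h(x^*),z^*)$, which is $e_\co$ in the
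new coordinates. Together with \eqref{Vdot}, this proves Lyapunov stability.
\end{proof}

\section{Invasion in both directions: proof of Theorems~\ref{thm-invasion}
and~\ref{thm-failure}}\label{sec-invasion}

\subsection{A rare trait near the equilibrium of the other trait}

Let $\lambda_i>\mu$ and $r=r_j$. Let $v$ be the positive right eigenvector for $r$ of the mean
matrix of $\widehat Z$, scaled so that its smallest entry is $1$; for $j=2$ this means $v=1$.
Put $Y_t=v\cdot Z_t$. Then $Y_t\ge1$ unless trait $j$ is extinct. For $\eta>0$, let
\[
\Theta=\Theta_\eta=\inf\{t\ge0\colon Y_t\ge\eta K\}.
\]
The next estimate holds for either sign of $r$.

\begin{prop}\label{prop-rare}
For every $\eps\in(0,1)$ there are $\eta\in(0,\eps]$ and $\ell\ge1$ with the following
property. Let $R>1$, and put $g(t)=R^{-1}Y_0e^{(r-\eps)t}$. Uniformly over initial states with
$|X_0-e_i|\le\eta$ and $Y_0>0$, with probability at least $1-2/R-o(1)$ as $K\to\infty$, we have
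for all $t\le\Theta\wedge\sqrt K$:
\begin{enumerate}
\item[(a)] $|X_t-e_i|\le\eps$;
\item[(b)] $Y_t\le RY_0e^{(r+\eps)t}$;
\item[(c)] $Y_t\ge g(t)$, provided that $g(0)\wedge g(t)\ge\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
The constants $L,L'\ge1$ below depend only on the model parameters. Let $\delta\in(0,\eps]$,
to be chosen small, and $\zeta=\inf\{t\colon|X_t-e_i|>\delta\}$. Up to time $\zeta$ the chain
lives on a finite set, so Dynkin's formula applies to the stopped processes below.

\emph{Step 1: the rare trait.} Let $\mathcal L$ be the generator, and let $|X-e_i|\le\delta$.
By \eqref{structure} and the choice of $v$, the jumps of $Y$ have size at most $L$, their total
rate is at most $LY$, and
\[
|\mathcal LY-rY|\le L\delta Y .
\]
If also $Y\ge2L$, the identity $\frac1{Y+d}=\frac1Y-\frac d{Y^2}+\frac{d^2}{Y^2(Y+d)}$ gives
\[
\mathcal L\Big(\frac1Y\Big)\le\Big(-r+L\delta+\frac{2L^3}{Y}\Big)\frac1Y .
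\]
Require $\delta\le\eps/(2L)$, and put $\ell=4L^3/\eps$ and $\zeta'=\inf\{t\colon Y_t<\ell\}$.
Then
\[
e^{-(r+\eps)t}\,Y_t\ \text{ stopped at }\zeta,\qquad
e^{(r-\eps)t}/Y_t\ \text{ stopped at }\zeta\wedge\zeta'
\]
are nonnegative supermartingales. Each of them ever exceeds $R$ times its initial value with
probability at most $1/R$. Outside these two events, (b) holds for $t\le\zeta$, and
$Y_t\ge g(t)$ for $t\le\zeta\wedge\zeta'$. This gives (c) for $t\le\zeta$. Indeed, if
$\zeta'\le t$ and $g(0)\wedge g(t)\ge\ell$, then $\ell>Y_{\zeta'}\ge g(\zeta')\ge\ell$ by
monotonicity of $g$, which is absurd.

\emph{Step 2: the resident.} It remains to choose $\delta$ and $\eta\le\delta$ so that
$\zeta>\Theta\wedge\sqrt K$ with probability tending to $1$. Let $W_t$ denote the trait $i$
coordinates of $X_t-e_i$. The Jacobi matrix at $e_i$ of the trait $i$ equations, with respect
to these coordinates, is
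\[
H=-b\quad(i=2),\qquad
H=\begin{pmatrix}a-2C\bar x&\sigma\\2pC\bar x&-\rho\end{pmatrix}\quad(i=1).
\]
The second matrix has negative trace and determinant $\rho a>0$. So in both cases $e^{tH}$
decays exponentially. Up to the time $\chi=\zeta\wedge\Theta\wedge\sqrt K$, Taylor's formula
gives
\[
W_t=W_0+\int_0^t(HW_s+Q_s)\,\dd s+M_t,\qquad|Q_s|\le L(\delta^2+\eta)\ \text{ for }s<\chi,
\]
where $M$ is a martingale. Its jumps have size at most $1/K$ and occur at total rate at most
$LK$. By Doob's inequality, $M^*=\sup_{t\le\chi}|M_t|$ satisfies
$\E[(M^*)^2]=O(K^{-1/2})$.

Apply variation of constants to $W-M$, which solves $\frac{\dd}{\dd t}(W-M)=H(W-M)+HM+Q$. The
trait $j$ coordinates of $X_t$ are at most $\eta+1/K$ for $t\le\chi$, so we obtain
\[
\sup_{t\le\chi}|X_t-e_i|\le L'\big(\delta^2+\eta+M^*+1/K\big).
\]
Fix $\delta\le1/(4L')$, subject also to the requirement of Step 1, and put
$\eta=\delta/(4L')$. With probability tending to $1$, uniformly in the initial state, the
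right-hand side is less than $\delta$. In that case $\zeta>\chi$, that is,
$\zeta>\Theta\wedge\sqrt K$.
\end{proof}

\subsection{The first phase: early extinction or exponential growth}

We need the branching process only on bounded time intervals.

\begin{lemma}\label{lem-coupling}
Assume \eqref{start}. One can couple $\mathbf N$ and $\widehat Z$ so that for all fixed
$t,\eps>0$,
\[
\P\big(Z_s=\widehat Z_s\text{ and }|X_s-e_i|\le\eps\text{ for all }s\le t\big)
\longrightarrow1 .
\]
\end{lemma}

\begin{proof}
Until they first separate, let $Z$ and $\widehat Z$ make each transition together at the
smaller of their two rates, and let the one with the larger rate make it alone at the excess
rate. Afterwards let them evolve independently. By \eqref{structure}, the rate of separation is
at most $L\delta|\widehat Z_s|$ while $|X_s-e_i|\le\delta$, for a constant $L$. So for
$\delta\le\eps$, the complementary event has probability at most
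\[
\P\Big(\sup_{s\le t}|X_s-e_i|>\delta\Big)+L\delta\int_0^t\E|\widehat Z_s|\,\dd s .
\]
Let $K\to\infty$, using \eqref{lln}, and then let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem-first}
Assume \eqref{start} and $r=r_j>0$. Let $0<\eps<1\wedge(r/2)$, and take $\eta$ from
Proposition~\ref{prop-rare}. Then
\[
\liminf_{K\to\infty}\P\Big(\frac{\log K}{r+2\eps}\le\Theta\le\frac{\log K}{r-2\eps},\ \
\sup_{t\le\Theta}|X_t-e_i|\le\eps\Big)\ge1-q_j .
\]
\end{lemma}

\begin{proof}
The chain $\widehat Z$ can reach $0$ from every state, so all other states are transient.
Hence $v\cdot\widehat Z_t\to\infty$ almost surely on survival. Given $R>1$, we can therefore
choose $t_0$ and then $\ell'$ such that
\[
\P\big(R\ell\le v\cdot\widehat Z_{t_0}\le\ell'\big)\ge1-q_j-1/R .
\]
By Lemma~\ref{lem-coupling}, with probability at least $1-q_j-1/R-o(1)$ we have
$R\ell\le Y_{t_0}\le\ell'$, $\Theta>t_0$, and $|X_s-e_i|\le\eta$ for all $s\le t_0$.

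Apply Proposition~\ref{prop-rare} from time $t_0$. Here $g(t)\ge\ell e^{(r-\eps)t}\ge\ell$, so
(c) forces $\Theta-t_0\le(\log K)/(r-\eps)$. Then (b) gives
$\eta K\le R\ell'e^{(r+\eps)(\Theta-t_0)}$, and (a) gives the bound on $X$. For large $K$, the
event in the lemma thus has probability at least $(1-q_j-1/R)-2/R-o(1)$. Let $R\to\infty$.
\end{proof}

\subsection{The second phase: following the dynamical system}

For $\delta>0$ and $k\in\N$, define the open set
\[
U_{\delta,k}=\{\mathbf n\colon|\mathbf n-e^*|<\delta,\ \text{all coordinates of }\mathbf n
\text{ exceed }1/k\}.
\]

\begin{lemma}\label{lem-second}
Under the assumptions of Proposition~\ref{prop-ode}, let $\Gamma\subset[0,\infty)^3$ be a
compact set on which $x+y>0$ and $z>0$. For every $\delta>0$ there is $k$ such that, uniformly
over initial states $X_0\in\Gamma$, the process $X$ visits $U_{\delta,k}$ by time $k$ with
probability tending to $1$.
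\end{lemma}

\begin{proof}
Let $O_k$ be the set of points of $[0,\infty)^3$ from which the solution of \eqref{ode} visits
$U_{\delta,k}$ by time $k$. These sets are relatively open and increase with $k$. By
Proposition~\ref{prop-ode} they cover $\Gamma$, so $\Gamma\subset O_k$ for some $k$. By
\eqref{lln}, the probability in question tends to $1$ along every convergent sequence of initial
states in $\Gamma$. Since $\Gamma$ is compact, the convergence is uniform.
\end{proof}

\subsection{The third phase: loss of the former resident}

\begin{lemma}\label{lem-third}
Suppose that $e^*=e_j$, so that $r_i<0$. Let $0<\eps<1\wedge(|r_i|/2)$ and $R>1$. There is
$\delta>0$ such that for every $k$, uniformly over initial states $X_0\in U_{\delta,k}$, with
probability at least $1-2/R-o(1)$,
\[
\frac{\log K}{|r_i|+2\eps}\le T_0^i\le\frac{\log K}{|r_i|-\eps}
\qquad\text{and}\qquad|X_{T_0^i}-e_j|\le\eps .
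\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop-rare} with $i$ and $j$ exchanged, so that $Y$ now measures trait
$i$. Choose $\delta\le\eta$ so small that $|X_0-e_j|<\delta$ implies $RY_0<\eta K$. On the event
of that proposition, (b) gives
\[
Y_t<\eta Ke^{-(|r_i|-\eps)t}\qquad\text{for }t\le\Theta\wedge\sqrt K .
\]
Hence $\Theta>\sqrt K$. At $t=(\log K)/(|r_i|-\eps)$ we get $Y_t<1$, so trait $i$ is extinct.
On the other hand, $Y_0\ge K/k$, so at $t=(\log K)/(|r_i|+2\eps)$ we have
\[
g(0)\ge g(t)\ge(kR)^{-1}K^{\eps/(|r_i|+2\eps)}\ge\ell
\]
for large $K$. By (c), trait $i$ is still present at that time. The last assertion follows
from (a).
\end{proof}

\subsection{Proof of Theorems~\ref{thm-invasion} and~\ref{thm-failure}}

We bound the probabilities of failure and of success from below. The two bounds add up to $1$,
which forces both to be sharp. Throughout, $\eps\in(0,\beta)$ is small enough for the lemmas
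above, and so small that the closed $\eps$-ball around $e_i$ misses $S^\co\cup S^j$ and
contains no state in which trait $i$ is absent.

\medskip\noindent\emph{Failure.} Put
$F_K(t,\eps)=\{T_0^j\le t,\ \sup_{s\le t}|X_s-e_i|\le\eps\}$, a subset of $F_K$. By
Lemma~\ref{lem-coupling},
\begin{equation}\label{failure}
\lim_{K\to\infty}\P(F_K(t,\eps))=\P(\widehat Z_t=0),\qquad\text{and}\qquad
\P(\widehat Z_t=0)\uparrow q_j\ \text{ as }t\to\infty .
\end{equation}
Thus $\liminf_K\P(F_K)\ge q_j$. In case (1) we have $q_j=1$, so $\P(F_K)\to1$. Moreover, on
$F_K(t,\eps)$ trait $j$ never has more than $2\eps K$ individuals. Taking $\eps<w/3$ proves
part (1) of Theorem~\ref{thm-invasion}.

\medskip\noindent\emph{Success.} Put $S=S^\co$ and $t^*=1/r_j$ in case (2). Put $S=S^j$ and
$t^*=1/r_j-1/r_i$ in case (3), where $e_\co$ does not exist. We claim that for every $\eps'>0$,
\begin{equation}\label{success}
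\liminf_{K\to\infty}\P\Big(\Big|\frac{T_S}{\log K}-t^*\Big|\le\eps'\Big)\ge1-q_j .
\end{equation}
On the event of Lemma~\ref{lem-first}, we have $T_S>\Theta$, and $X_\Theta$ lies in
\[
\Gamma=\{\mathbf n\in[0,\infty)^3\colon|\mathbf n-e_i|\le\eps,\
v\cdot\mathbf n^{(j)}\ge\eta\},
\]
where $\mathbf n^{(j)}$ denotes the trait $j$ coordinates of $\mathbf n$. This set is compact,
does not depend on $K$, and has both traits present at each of its points. We use the strong
Markov property at $\Theta$.

In case (2), Lemma~\ref{lem-second} with $\delta=\beta$ gives $T_S\le\Theta+k$ with conditional
probability tending to $1$. Taking $\eps$ small proves \eqref{success}.

In case (3), fix $R>1$, take $\delta$ from Lemma~\ref{lem-third}, and then take $k$ from
Lemma~\ref{lem-second}. With conditional probability tending to $1$, the process visits
$U_{\delta,k}$ during $[\Theta,\Theta+k]$. Apply Lemma~\ref{lem-third} at the first such visit.
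On its event, $X_{T_0^i}\in S^j$ because $\eps<\beta$. Since $S^j$ cannot be reached while
trait $i$ is present, $T_S=T_0^i$. Hence, with probability at least $1-q_j-2/R-o(1)$,
\[
\frac1{r_j+2\eps}+\frac1{|r_i|+2\eps}\le\frac{T_S}{\log K}
\le\frac1{r_j-2\eps}+\frac{k}{\log K}+\frac1{|r_i|-\eps}.
\]
Taking $\eps$ small and letting $R\to\infty$ proves \eqref{success}.

\medskip\noindent\emph{Conclusion.} In cases (2) and (3), let $I_K=\{T_S<\infty\}$. By the
choice of $\beta$, trait $j$ is present at every point of $S$, and in case (2) so is trait $i$.
Since extinction is irreversible, $I_K$ is exactly the event in part (2), respectively (3), of
Theorem~\ref{thm-invasion}. It is disjoint from $F_K$. So \eqref{failure} and \eqref{success}
imply
\[
\P(F_K)\to q_j\qquad\text{and}\qquad\P(I_K)\to1-q_j .
\]
The event in \eqref{success} is contained in $I_K$, so the rest of $I_K$ has probability tending
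to $0$. This completes the proof of Theorem~\ref{thm-invasion}.

Finally, in all three cases,
\[
\lim_{K\to\infty}\P\big(F_K\setminus F_K(t,\eps)\big)=q_j-\P(\widehat Z_t=0),
\]
which tends to $0$ as $t\to\infty$. On $F_K(t,\eps)$ we have $T_0^j\le t$ and
$|X_{T_0^j}-e_i|\le\eps$. Since $\eps$ can be taken arbitrarily small,
Theorem~\ref{thm-failure} follows. \qed

\end{document}
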